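\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Capa}{\mathrm{Cap}}

\begin{document}

\title{A short proof of the hitting estimates for the stochastic wave equation with fractional-colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Clarke de la Cerda and Tudor that bounds the hitting probabilities of the wave equation with fractional-colored noise by a capacity and a Hausdorff measure. All the variance estimates, upper and lower, come from one elementary bound for a truncated exponential. The proof applies to every Hurst index $H\in(0,1)$.
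\end{abstract}

\section{Introduction}

A basic question about a system of stochastic partial differential equations is which sets its solution visits with positive probability. We consider this question for the $k$ wave equations
\begin{equation}\label{system}
\frac{\partial^2u_i}{\partial t^2}(t,x)=\Delta u_i(t,x)+\dot W_i(t,x),\qquad t\in[0,T],\ x\in\R^d,\ i=1,\dots,k,
\end{equation}
with zero initial position and velocity. The noises $W_i$ are independent copies of a centered Gaussian noise $W$ with covariance
\begin{equation}\label{cov}
\E\big(W_t(A)W_s(B)\big)=R_H(t,s)\int_A\int_B|x-y|^{-\beta}dx\,dy,
\end{equation}
where $R_H(t,s)=\frac12(t^{2H}+s^{2H}-|t-s|^{2H})$ and $0<\beta<d$.

For $H=\frac12$ the hitting probabilities of (\ref{system}) were estimated by Dalang and Sanz-Sol\'e \cite{DS}. For $H>\frac12$, Balan and Tudor \cite{BT} showed that the solution exists exactly when $\beta<2H+1$. Clarke de la Cerda and Tudor \cite{CT} then proved that, if also $\beta>2H-1$, the probability of hitting a bounded Borel set lies between constant multiples of its capacity and of its Hausdorff measure, both of index $k-\frac{2(d+1)}{2H+1-\beta}$. Their proof starts from explicit formulas for the fractional norms of the sine and the cosine, and estimates the resulting oscillatory integrals term by term with the help of bounds from \cite{BT}. Time increments, space increments and joint increments are treated in turn. A conditional variance is then bounded as in \cite{NV}, and the criterion of Bierm\'e, Lacaux and Xiao \cite{BLX} concludes.

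The work closest to ours is that of Lee \cite{Lee}, which extends \cite{LX}. Its Proposition 3.2 bounds from below the conditional variance given any number of nearby points, which is more than we prove or need. The argument pairs the wave kernel with a function built from two smooth bumps, one of them modulated at the frequency of the wave. It evaluates the pairing by Fourier inversion and estimates a double integral arising from the weighted Cauchy--Schwarz inequality. The bounds on the increments are quoted there from \cite{CT}. Chen, Lee and Xia \cite{CLX} obtain two-sided bounds, in each variable separately, for a much larger class of equations with $H\ge\frac12$.

The idea of testing against a modulated function and applying the weighted Cauchy--Schwarz inequality is thus already in \cite{Lee}. Our simplification is to do this at one spatial frequency $\rho=|\xi|$ at a time, with the test function $e^{i\rho r}1_{[0,\ell]}(r)$, where $\ell$ is a whole number of half-periods. This has two benefits. The pairing with the wave kernel is exactly a plane wave, and its imaginary part bounds the variance, the joint increments and the conditional variance from below all at once. Moreover, the wave kernel and its time derivative are themselves combinations of truncated exponentials, so the estimate for the test function (Lemma \ref{key}) also gives all the upper bounds. No oscillatory integral has to be estimated, time and space are handled together, and distant points need no separate argument. The assumption $H>\frac12$ is never used.

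The passage from variance bounds to hitting probabilities is the classical covering and second moment argument (see \cite{BLX}, \cite{DKN}, \cite{DS}), and we claim no novelty for it. When the parameter set is a box it can be replaced by a reference to \cite[Theorem 2.1]{BLX}, as in \cite{CT}. We include it so that, beyond the construction of the Wiener integral, the only result quoted is Kolmogorov's continuity theorem.

Section 2 fixes the notation. Section 3 contains the variance estimates, and Section 4 the proof of the main result, Theorem \ref{main}.

\section{Preliminaries}

Throughout the paper we assume
\begin{equation}\label{hyp}
0<H<1,\qquad 0<\beta<d,\qquad 2H-1<\beta<2H+1.
\end{equation}
We fix $0<t_0<T$ and $M,N>0$, and set
$$\alpha=\frac{2H+1-\beta}{2}\in(0,1),\qquad Q=\frac{d+1}{\alpha},\qquad D=[t_0,T]\times[-M,M]^d.$$
Points of $D$ are written $p=(t,x)$ and $q=(s,y)$. We use the distance $|p-q|=|t-s|+|x-y|$, and $L$ is the diameter of $D$. The positive constants $c,C$ may vary from one occurrence to the next, and depend only on the fixed parameters.

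\subsection{The Hilbert space of the noise}

For a bounded measurable $f:\R\to\mathbb C$ with compact support and for $|\gamma|<1$, put
$$\widehat f(\tau)=\int_\R e^{-i\tau r}f(r)\,dr,\qquad \|f\|_\gamma^2=\int_\R|\widehat f(\tau)|^2|\tau|^\gamma d\tau.$$
Plancherel's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{dual}
\Big|\int_\R f(r)\overline{g(r)}\,dr\Big|\le\|f\|_\gamma\|g\|_{-\gamma}.
\end{equation}
The covariance (\ref{cov}) has the standard spectral form (see \cite{BT} or \cite[Section 2]{Lee})
\begin{equation}\label{iso}
\E W(\varphi)^2=c_0\int_{\R^d}\|\mathcal F\varphi(\cdot,\xi)\|_{1-2H}^2\,|\xi|^{\beta-d}d\xi,
\qquad\varphi\in C_0^\infty((0,\infty)\times\R^d),
\end{equation}
where $\mathcal F$ is the Fourier transform in space and $c_0>0$. Indeed, up to constants, fractional noise has spectral density $|\tau|^{1-2H}$ for every $H\in(0,1)$, and $|x|^{-\beta}$ is the Fourier transform of $|\xi|^{\beta-d}$. The Wiener integral $W(\varphi)$ extends by isometry to the completion $\mathcal{HP}$ of the test functions for the norm (\ref{iso}).

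\subsection{Capacity and Hausdorff measure}

Let $K_\kappa(r)$ be $r^{-\kappa}$, $\log(N_0/r)$ or $1$ according as $\kappa>0$, $\kappa=0$ or $\kappa<0$. As usual, $N_0$ is larger than the diameter $2N\sqrt k$ of $[-N,N]^k$. For a Borel set $A\subset[-N,N]^k$,
$$\Capa_\kappa(A)=\sup_\nu\frac1{\mathcal E_\kappa(\nu)},\qquad
\mathcal E_\kappa(\nu)=\iint K_\kappa(|z-w|)\,\nu(dz)\nu(dw),$$
where $\nu$ ranges over the probability measures with compact support in $A$. For $\kappa\ge0$, the Hausdorff measure $\mathcal H_\kappa(A)$ is the limit as $\varepsilon\to0$ of the infimum of $\sum_i(2r_i)^\kappa$ over finite or countable covers of $A$ by closed balls $B(z_i,r_i)$ with $0<r_i\le\varepsilon$. For $\kappa<0$ we set $\mathcal H_\kappa(A)=\infty$.

\subsection{The solution of the wave equation}

Let $G$ be the fundamental solution of the wave equation, and let $g_p(r,\cdot)=G(t-r,x-\cdot)1_{[0,t]}(r)$. The components of the solution $u=(u_1,\dots,u_k)$ are independent copies of $v(p)=W(g_p)$. For $\xi\ne0$ and $\rho=|\xi|$, the function $\Phi_p=\mathcal Fg_p(\cdot,\xi)$ is
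$$\Phi_p(r)=e^{-i\xi\cdot x}S_t(r),\qquad S_t(r)=\frac{\sin(\rho(t-r))}{\rho}\,1_{[0,t]}(r).$$
The compactly supported distribution $g_p$ belongs to $\mathcal{HP}$ as soon as the right-hand side of (\ref{iso}) is finite for it: mollify it with kernels supported in positive times and use dominated convergence. This finiteness is checked in Proposition \ref{upper}. In polar coordinates $\xi=\rho\omega$, formula (\ref{iso}) then gives, for every real $a$,
\begin{equation}\label{polar}
\E\big(v(p)-av(q)\big)^2=c_1\int_{S^{d-1}}\int_0^\infty\|\Phi_p-a\Phi_q\|_{1-2H}^2\,\rho^{\beta-1}d\rho\,d\omega.
\end{equation}
Here $d\omega$ is the uniform probability on the unit sphere, which is $\{-1,1\}$ if $d=1$.

\section{Regularity of the solution}

We use the following lemma twice: with $\gamma=1-2H$ for the upper bounds, and with $\gamma=2H-1$ for the lower bounds.

\begin{lemma}\label{key}
Let $|\gamma|<1$ and $e_{\rho,\ell}(r)=e^{i\rho r}1_{[0,\ell]}(r)$. There is $C=C(\gamma,T)$ such that
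$$\|e_{\pm\rho,\ell}\|_\gamma^2\le C(1+\rho)^\gamma\qquad\text{for all }\rho\ge0,\ \ell\in[0,T].$$
\end{lemma}
\begin{proof}
Both signs give the same norm, and $|\widehat e_{\rho,\ell}(\tau)|\le\min(T,2/|\tau-\rho|)$. If $\rho\le1$, this is at most $C/(1+|\tau|)$, so the norm is bounded. If $\rho>1$, we use $|\tau|^\gamma\le2\rho^\gamma$ for $|\tau-\rho|\le\rho/2$, and substitute $\tau=\rho\lambda$ elsewhere:
$$\|e_{\rho,\ell}\|_\gamma^2\le2\rho^\gamma\int_\R\min(T^2,4\tau^{-2})\,d\tau
+4\rho^{\gamma-1}\int_{|\lambda-1|>1/2}\frac{|\lambda|^\gamma}{(\lambda-1)^2}\,d\lambda.$$
Both integrals are finite, the second because $|\gamma|<1$.
\end{proof}

\subsection{Upper bounds}

\begin{prop}\label{upper}
For all $p,q\in D$, the variable $v(p)$ is well defined and
$$\E v(p)^2\le C,\qquad \E\big(v(p)-v(q)\big)^2\le C|p-q|^{2\alpha}.$$
\end{prop}
\begin{proof}
Write $\|\cdot\|$ for $\|\cdot\|_{1-2H}$. The functions $\sin(\rho(\ell-\cdot))1_{[0,\ell]}$ and $\cos(\rho(\ell-\cdot))1_{[0,\ell]}$ are combinations of $e_{\rho,\ell}$ and $e_{-\rho,\ell}$ with coefficients of modulus $\frac12$. Also,
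$$S_t(r)-S_s(r)=\int_s^t\cos(\rho(\ell-r))1_{[0,\ell]}(r)\,d\ell.$$
Lemma \ref{key} and Minkowski's inequality therefore give, for $s,t\in[0,T]$,
$$\rho\|S_t\|\le C(1+\rho)^{\frac12-H},\qquad\|S_t-S_s\|\le C|t-s|(1+\rho)^{\frac12-H}.$$
Adding these with $s=0$, where $S_0=0$, we get $\|\Phi_p\|=\|S_t\|\le C(1+\rho)^{-\frac12-H}$. Since $0<\beta<2H+1$, the integral (\ref{polar}) with $a=0$ is bounded uniformly in $p$. This proves the existence of $v(p)$ and the first bound.

Next, $\|\Phi_p-\Phi_q\|$ is at most $\|S_t\|+\|S_s\|$, and also at most $\|S_t-S_s\|+\rho|x-y|\,\|S_s\|$. With $\delta=|p-q|$ this yields
$$\|\Phi_p-\Phi_q\|\le C(1+\rho)^{-\frac12-H}\min\big(1,(1+\rho)\delta\big).$$
By (\ref{polar}),
$$\E\big(v(p)-v(q)\big)^2\le C\delta^2\int_0^1\rho^{\beta-1}d\rho+C\int_0^\infty\frac{\min(1,\rho\delta)^2}{\rho^{1+2\alpha}}\,d\rho\le C(\delta^2+\delta^{2\alpha}),$$
because $0<\alpha<1$. Finally $\delta^2\le L^{2-2\alpha}\delta^{2\alpha}$.
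\end{proof}

\subsection{Lower bounds}

\begin{prop}\label{lower}
For all $p,q\in D$ and all $a\in\R$,
$$\E\big(v(p)-av(q)\big)^2\ge c|p-q|^{2\alpha}.$$
\end{prop}
\begin{proof}
Let $\rho\ge\rho_0:=\pi/t_0$, and let $\ell$ be the largest integer multiple of $\pi/\rho$ not exceeding $t_0$. Then $t_0/2\le\ell\le\min(s,t)$ and $\int_0^\ell e^{-2i\rho r}dr=0$. Hence
$$\int_\R\Phi_p\,\overline{e_{\rho,\ell}}\,dr
=\frac{e^{-i\xi\cdot x}}{2i\rho}\int_0^\ell\big(e^{i\rho t}e^{-2i\rho r}-e^{-i\rho t}\big)dr
=\frac{i\ell}{2\rho}\,e^{-i\rho(t+\omega\cdot x)},$$
and likewise for $q$. Put $b=t-s+\omega\cdot(x-y)$. As $a$ is real, $|e^{-i\rho b}-a|\ge|\sin(\rho b)|$. By (\ref{dual}) and Lemma \ref{key} with $\gamma=2H-1$,
$$\frac{t_0}{4\rho}|\sin(\rho b)|\le\Big|\int_\R(\Phi_p-a\Phi_q)\,\overline{e_{\rho,\ell}}\,dr\Big|
\le C\rho^{H-\frac12}\|\Phi_p-a\Phi_q\|_{1-2H}.$$
We insert this in (\ref{polar}) and substitute $\lambda=\rho|b|$. Since $|b|\le|p-q|\le L$,
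$$\E\big(v(p)-av(q)\big)^2\ge c\int_{S^{d-1}}\int_{\rho_0}^\infty\frac{\sin^2(\rho b)}{\rho^{1+2\alpha}}\,d\rho\,d\omega
\ge c\int_{\rho_0L}^\infty\frac{\sin^2\lambda}{\lambda^{1+2\alpha}}\,d\lambda\int_{S^{d-1}}|b|^{2\alpha}d\omega.$$
The integral in $\lambda$ is a positive constant. To conclude for $p\neq q$, note that $|b|^{2\alpha}\ge|p-q|^{2\alpha-2}b^2$ and
$$\int_{S^{d-1}}b^2d\omega=(t-s)^2+\frac{|x-y|^2}{d}\ge\frac{|p-q|^2}{2d}.$$
\end{proof}

\subsection{Joint regularity}

The two propositions contain the sharp regularity theorem of \cite{CT} and the two non-degeneracy lemmas of that paper.

\begin{theorem}\label{reg}
For all $p,q\in D$ we have $c\le\E v(p)^2\le C$ and
$$c|p-q|^{2\alpha}\le\mathrm{Var}\big(v(p)\,|\,v(q)\big)\le\E\big(v(p)-v(q)\big)^2\le C|p-q|^{2\alpha}.$$
\end{theorem}
\begin{proof}
The conditional variance equals $\min_{a\in\R}\E(v(p)-av(q))^2$, so the display follows from Propositions \ref{upper} and \ref{lower}. For the lower bound on $\E v(p)^2$, apply Proposition \ref{lower} with $a=0$ and any $q\in D$ such that $|p-q|\ge M$.
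\end{proof}

\section{Hitting times}

We need Kolmogorov's theorem in the following form (\cite{RY}, Theorem I.2.1 and its proof). Suppose that an $\R^k$-valued field $X$ on $D$ satisfies $\E|X(p)-X(p')|^m\le C_1|p-p'|^{\alpha m}$ for some $m>Q$. Then $X$ has a continuous version, and $\E\sup_{p,p'}|X(p)-X(p')|^m$ is bounded by a constant depending only on $C_1,m,\alpha,k,D$.

Gaussian moments are all comparable, so rescaling gives the following. If $D'$ is a translate of $hD$ with $h>0$, and $X$ is a continuous centered Gaussian field on $D'$ with $\E|X(p)-X(p')|^2\le C|p-p'|^{2\alpha}$, then
\begin{equation}\label{kolm}
\E\sup_{p,p'\in D'}|X(p)-X(p')|^k\le C'h^{\alpha k},
\end{equation}
with $C'$ independent of $h$, $D'$ and $X$. From now on $u$ is the continuous version of the solution on $D$. The probability space is complete, so the hitting events below are measurable.

Both hitting estimates rest on the regression of $u(p)$ on $u(q)$:
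$$u(p)=a_{p,q}\,u(q)+Y_q(p),\qquad a_{p,q}=\frac{\E\, v(p)v(q)}{\E v(q)^2}.$$
The Gaussian field $Y_q$ is continuous, vanishes at $q$ and is independent of $u(q)$. Theorem \ref{reg} gives the following facts, uniformly on $D$.
\begin{itemize}
\item[(i)] The density of $u(q)$ is at most $C$ on $\R^k$, and at least $c$ on $[-N-1,N+1]^k$.
\item[(ii)] $|a_{p,q}-1|=|\E\,(v(p)-v(q))v(q)|/\E v(q)^2\le C|p-q|^\alpha$.
\item[(iii)] $\E|Y_q(p)-Y_q(p')|^2\le\E|u(p)-u(p')|^2\le C|p-p'|^{2\alpha}$, since $Y_q$ is obtained from $u$ by an orthogonal projection in $L^2(\Omega)$.
\item[(iv)] The components of $Y_q(p)$ are independent $N(0,\sigma^2)$ variables, with $\sigma\ge c|p-q|^\alpha$.
\end{itemize}

\begin{lemma}\label{one}
There is $\varepsilon_0>0$ such that for all $z\in[-N,N]^k$ and $0<\varepsilon\le\varepsilon_0$,
$$P\big(u(D)\cap B(z,\varepsilon)\ne\emptyset\big)\le C\varepsilon^{k-Q}.$$
\end{lemma}
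\begin{proof}
Let $n=\lceil\varepsilon^{-1/\alpha}\rceil$ and cut $D$ into $n^{d+1}\le C\varepsilon^{-Q}$ translates of $n^{-1}D$. Fix one of them, $D'$, and a point $q\in D'$. By (iii) and (\ref{kolm}), the variable $Y^*=\sup_{D'}|Y_q|$ satisfies $\E(Y^*)^k\le C\varepsilon^k$. By (ii), $|a_{p,q}-1|\le C\varepsilon\le\frac12$ for $p\in D'$, if $\varepsilon_0$ is small. Now
$$a_{p,q}\big(u(q)-z\big)=\big(u(p)-z\big)-Y_q(p)+(1-a_{p,q})z.$$
So if $u(D')$ meets $B(z,\varepsilon)$, then $|u(q)-z|\le C(\varepsilon+Y^*)$. By independence and (i), this has probability at most $C\,\E(\varepsilon+Y^*)^k\le C\varepsilon^k$. Summing over the boxes gives the result.
\end{proof}

\begin{lemma}\label{two}
For all distinct $p,q\in D$, all $z,w\in[-N,N]^k$ and all $\varepsilon>0$,
$$P\big(|u(p)-z|\le\varepsilon,\ |u(q)-w|\le\varepsilon\big)\le\frac{C\varepsilon^{2k}}{(|p-q|^\alpha+|z-w|)^k}.$$
\end{lemma}
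\begin{proof}
Put $\zeta=z-a_{p,q}w$ and $\eta=(1+|a_{p,q}|)\varepsilon\le C\varepsilon$. The event implies that $u(q)\in B(w,\varepsilon)$ and $Y_q(p)\in B(\zeta,\eta)$. These two events are independent, and the first has probability at most $C\varepsilon^k$ by (i). With $\sigma$ as in (iv), we claim that
$$P\big(Y_q(p)\in B(\zeta,\eta)\big)\le C\eta^k(\sigma+|\zeta|)^{-k}.$$
This is trivial if $\sigma+|\zeta|\le2\eta$. Otherwise $\sigma+|\zeta'|\ge\frac12(\sigma+|\zeta|)$ for every $\zeta'\in B(\zeta,\eta)$, and the claim follows because the density of $Y_q(p)$ at $\zeta'$ is at most $\sigma^{-k}e^{-|\zeta'|^2/(2\sigma^2)}\le C(\sigma+|\zeta'|)^{-k}$. Finally, (ii) and (iv) give
$$|p-q|^\alpha+|z-w|\le|p-q|^\alpha+|a_{p,q}-1|\,|w|+|\zeta|\le C(\sigma+|\zeta|).$$
\end{proof}

We now prove the main theorem. For $H>\frac12$ it is due to Clarke de la Cerda and Tudor \cite{CT}, and for $H=\frac12$ to Dalang and Sanz-Sol\'e \cite{DS}.

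\begin{theorem}\label{main}
Assume (\ref{hyp}), and let $u$ be the solution of (\ref{system}). Let $I\subset[t_0,T]$ and $J\subset[-M,M]^d$ be compact sets of positive Lebesgue measure. There is a constant $C$, which may also depend on $I$ and $J$, such that for every Borel set $A\subset[-N,N]^k$,
$$C^{-1}\Capa_{k-Q}(A)\le P\big(u(I\times J)\cap A\ne\emptyset\big)\le C\,\mathcal H_{k-Q}(A),
\qquad Q=\frac{2(d+1)}{2H+1-\beta}.$$
\end{theorem}
\begin{proof}
{\it Upper bound.} We may assume $k\ge Q$. Cover $A$ by balls of radii $r_i\le\varepsilon_0/2$, and discard those that miss $A$. Each remaining ball lies in a ball of radius $2r_i$ centered in $A$. By Lemma \ref{one}, the hitting probability is at most $C\sum_i(2r_i)^{k-Q}$. It remains to take the infimum over covers.

{\it Lower bound.} Let $\nu$ be a probability measure with compact support $F\subset A$ and $\mathcal E_{k-Q}(\nu)<\infty$. If there is none, the capacity is zero. For $0<\varepsilon\le1$ set
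$$Z_\varepsilon=\varepsilon^{-k}\int_{I\times J}\int_F1_{\{|u(p)-z|\le\varepsilon\}}\,\nu(dz)\,dp.$$
By (i), $\E Z_\varepsilon\ge c\,|I|\,|J|>0$, where $|I|$ and $|J|$ are the Lebesgue measures. For $q\in D$ and $0\le r\le2N\sqrt k$, integration in the radial variable $\lambda=|p-q|^\alpha$ gives, since $Q>1$,
$$\int_D\frac{dp}{(|p-q|^\alpha+r)^k}\le C\int_0^{L^\alpha}\frac{\lambda^{Q-1}}{(\lambda+r)^k}\,d\lambda
\le C\int_0^{L^\alpha}(\lambda+r)^{Q-k-1}d\lambda\le CK_{k-Q}(r).$$
Lemma \ref{two} and Fubini's theorem now yield $\E Z_\varepsilon^2\le C\mathcal E_{k-Q}(\nu)$. By the Cauchy--Schwarz inequality,
$$P\big(\mathrm{dist}(u(I\times J),F)\le\varepsilon\big)\ge P(Z_\varepsilon>0)\ge\frac{(\E Z_\varepsilon)^2}{\E Z_\varepsilon^2}\ge\frac{c\,|I|^2|J|^2}{\mathcal E_{k-Q}(\nu)}.$$
The sets $u(I\times J)$ and $F$ are compact, so as $\varepsilon\downarrow0$ the events on the left decrease to $\{u(I\times J)\cap F\ne\emptyset\}$. Taking the supremum over $\nu$ completes the proof.
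\end{proof}

\begin{remark}\rm
\begin{itemize}
\item In \cite{CT} the sets $I$ and $J$ are called non-trivial. We read this as having positive Lebesgue measure, which includes all non-degenerate intervals and boxes. The upper bound does not use this assumption.
\item The arXiv version of \cite{CT} prints the index as $k-\gamma$ with $\gamma=k-Q$. This is a misprint for $\gamma=Q$, the value given by the criterion applied there. The printed index cannot be meant: for $k<Q$ points are hit with positive probability, while $\mathcal H_Q(\{z\})=0$.
\item The arguments of this section apply unchanged on the slices $\{t\}\times[-M,M]^d$ and $[t_0,T]\times\{x\}$ of $D$, with $d+1$ replaced by $d$ and by $1$. They give the bounds for $u(\{t\}\times J)$ and $u(I\times\{x\})$ noted in \cite{CT}, with the indices $k-d/\alpha$ and $k-1/\alpha$.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}

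\bibitem{BT} R.~M. Balan and C.~A. Tudor, The stochastic wave equation with fractional noise: a random field approach. {\it Stochastic Process. Appl.} {\bf 120} (2010), 2468--2494.

\bibitem{BLX} H. Bierm\'e, C. Lacaux and Y. Xiao, Hitting probabilities and the Hausdorff dimension of the inverse images of anisotropic Gaussian random fields. {\it Bull. Lond. Math. Soc.} {\bf 41} (2009), 253--273.

\bibitem{CLX} L. Chen, C.~Y. Lee and P. Xia, Strong local nondeterminism for stochastic time-fractional slow and fast diffusion equations. Preprint (2026), arXiv:2602.05317.

\bibitem{CT} J. Clarke de la Cerda and C.~A. Tudor, Hitting times for the stochastic wave equation with fractional colored noise. {\it Rev. Mat. Iberoam.} {\bf 30} (2014), 685--709; arXiv:1203.3921.

\bibitem{DKN} R.~C. Dalang, D. Khoshnevisan and E. Nualart, Hitting probabilities for systems of non-linear stochastic heat equations with additive noise. {\it ALEA} {\bf 3} (2007), 231--271.

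\bibitem{DS} R.~C. Dalang and M. Sanz-Sol\'e, Criteria for hitting probabilities with applications to systems of stochastic wave equations. {\it Bernoulli} {\bf 16} (2010), 1343--1368.

\bibitem{Lee} C.~Y. Lee, Local nondeterminism and local times of the stochastic wave equation driven by fractional-colored noise. {\it J. Fourier Anal. Appl.} {\bf 28} (2022); arXiv:2105.05084.

\bibitem{LX} C.~Y. Lee and Y. Xiao, Local nondeterminism and the exact modulus of continuity for stochastic wave equation. {\it Electron. Commun. Probab.} {\bf 24} (2019); arXiv:1906.07308.

\bibitem{NV} E. Nualart and F. Viens, The fractional stochastic heat equation on the circle: time regularity and potential theory. {\it Stochastic Process. Appl.} {\bf 119} (2009), 1505--1540.

\bibitem{RY} D. Revuz and M. Yor, {\it Continuous Martingales and Brownian Motion}, 3rd edition. Springer, 1999.

\end{thebibliography}

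\end{document}
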